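\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}

\title{Burrows-Wheeler runs and iterated morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 68R15}

\begin{abstract} We prove that, for every morphism $\varphi$ on any alphabet and every word $u$, the Burrows-Wheeler transform of $\varphi^n(u)$ has $O(n)$ runs. When $\varphi$ is primitive, we show that along residue classes of $n$ the number of runs is either bounded or of order exactly $n$, and we characterize the first case by an order condition on long bispecial words. For aperiodic primitive morphisms, that case requires the dominant eigenvalue to be a unit, and on two letters it occurs exactly for the Sturmian morphisms. This solves two problems of Frosini, Mancini, Rinaldi, Romana and Sciortino.
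\end{abstract}

\maketitle

In \cite{fmrrs}, Frosini, Mancini, Rinaldi, Romana and Sciortino study the number $r$ of {\it runs} in the {\it Burrows-Wheeler transform} of the words $\varphi^n(a)$, for a prolongable morphism $\varphi$. On two letters they prove that $r=O(n)$. On larger alphabets they deduce from the inequality of Kempa and Kociumaka \cite{kk} the bounds $O(n)$, $O(n\log n\log\log n)$ and $O(n^2\log n)$, when the number of factors of length $m$ of the fixed point has order $m$, $m\log\log m$ and $m\log m$ respectively. They ask for an extension of their results to larger alphabets, and for a characterization of the primitive morphisms for which $r$ does grow like $n$, that is like the logarithm of the length. Both behaviours are known to occur: $r=2$ for the Fibonacci morphism \cite{mrs}, while $r$ has order $n$ for the Thue-Morse morphism \cite{bal}.

We answer the first question in Theorem \ref{lin}: $r(\varphi^n(u))=O(n)$ with no hypothesis at all on $\varphi$ or $u$, and the Thue-Morse example shows that this cannot be improved. We follow bispecial words under iteration, as in Cassaigne \cite{cas} and Klouda \cite{klo}. Most of the work goes into the long periodic factors, which are excluded in \cite{klo}.

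The second question is answered in Theorem \ref{dic}. Ferenczi and Zamboni \cite{fz} have shown that a word is {\it clustering}, with one run for each letter, exactly when its bispecial words satisfy an {\it order condition}. We prove that an eventual form of this condition is equivalent to the boundedness of $r$, and that otherwise $r$ has order $n$. Corollaries \ref{unit} and \ref{bin} turn this into explicit criteria. The authors of \cite{fmrrs} mention also the images of the $\varphi^n(a)$ under arbitrary codings; we do not settle that case, see Question \ref{q}.

\section{Basic definitions}

Alphabets are finite and ordered. For a word $w$, finite or infinite, $w[i,j)$ is the factor $w_i\cdots w_{j-1}$. We say $w$ has {\em period} $\pi\geq 1$ if $w_i=w_{i+\pi}$ whenever both letters exist. By the theorem of Fine and Wilf, a word of length at least $\pi+\pi'$ with periods $\pi$ and $\pi'$ has period $\gcd(\pi,\pi')$.

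The {\em extension graph} of a word $v$ in a language is the bipartite graph whose vertices are the words $xv$ and $vy$ of the language, for letters $x$, $y$, with an edge for each word $xvy$ of the language. The word $v$ is {\em bispecial} if there are at least two vertices on each side.

A letter $c$ is {\em growing} for a morphism $\varphi:\mathcal A^*\to\mathcal A^*$ if $|\varphi^n(c)|$ is unbounded, and {\em bounded} otherwise. The language $L(\varphi)$ is made of the factors of all the $\varphi^n(c)$. The morphism is {\em primitive} if, for some $n$, every $\varphi^n(c)$ contains every letter; it is then {\em aperiodic} if $L(\varphi)$ is not contained in the set of factors of a periodic infinite word.

A morphism $\sigma:\mathcal C^*\to\mathcal A^*$ is {\em elementary} if it cannot be factored through an alphabet smaller than $\mathcal C$. We shall use two known results.
\begin{itemize}
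\item An elementary morphism is injective and has {\em bounded delay}: the images of two right-infinite words with different first letters have a common prefix of bounded length, and symmetrically on the left \cite{er}.
\item If $\sigma$ is elementary, a non-periodic two-sided infinite word can be cut into images of letters in at most one way \cite{bpr}; see also \cite{kmp}.
\end{itemize}
Both properties pass to products of elementary morphisms, the second one because a preimage of a non-periodic word is non-periodic.

Throughout the paper, constants depend on the morphisms and on the initial word, never on $n$.

\section{Burrows-Wheeler runs and pairs}

\begin{definition} For a nonempty word $w$, let $\tilde w$ be the two-sided infinite word $\cdots www\cdots$ and $\Lambda_w$ the set of its factors. The {\em rows} of $w$ are the distinct words $\tilde w[i,\infty)$, sorted lexicographically. The {\em colour} of the row $\tilde w[i,\infty)$ is the letter $\tilde w_{i-1}$. The number $r(w)$ is one plus the number of changes of colour between consecutive rows.

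A {\em pair} of $w$ consists of two rows with different colours, and its {\em overlap} is their longest common prefix. A word $z$ {\em covers} the pair if it is a prefix of one of the two rows and is at least as long as the overlap.
\end{definition}

The colours of the rows spell the Burrows-Wheeler transform \cite{bw} of the primitive root of $w$, thus $r(w)$ is the number of runs in the transform of $w$. A pair can also be seen as two shifts of $\tilde w$, together with a maximal interval, possibly empty, on which they agree. Runs are related to such pairs in \cite{pl}, and the next remark is a step in the proof of \cite{kk}.

\begin{lemma}\label{cov} If each pair of $w\in\mathcal A^*$ is covered by a word of $Z$, then $r(w)\leq 2\,\#\mathcal A\,\#Z+1$.\end{lemma}
{\bf Proof}\\
If two consecutive rows form a pair covered by $z$, then for some letter $y$ exactly one of them begins with $zy$. The rows beginning with $zy$ form an interval, which has two ends. \qed\\

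A word is {\em $\kappa$-simple} if it is a product of at most $\kappa$ words, each with a period at most $\kappa$. A {\em $\kappa$-break} is an occurrence of a word of length $2\kappa+1$ with no period at most $\kappa$. A $\kappa$-simple word contains at most $2\kappa^2$ of them.

\begin{lemma}\label{sim} Let $\kappa$ be fixed.
\begin{enumerate}
\item If $|v|\geq 2\kappa$ and $x\neq x'$ are letters, then $xv$ or $x'v$ begins with a $\kappa$-break.
\item For any morphisms $\psi$, $\varphi$ and any word $u$, the pairs of $w_n=\psi\varphi^n(u)$ whose overlap is $\kappa$-simple are covered by $O(n)$ words.
\end{enumerate}\end{lemma}
{\bf Proof}\\
Suppose $xv[0,2\kappa)$ and $x'v[0,2\kappa)$ have periods $\pi,\pi'\leq\kappa$. Then $v[0,2\kappa)$ has period $\gcd(\pi,\pi')$, and $x=v_{\pi-1}=v_{\pi'-1}=x'$. This proves (1).

For (2), the overlaps shorter than $2\kappa$ are in bounded number and cover their own pairs. For a longer $\kappa$-simple overlap $v$, we choose the row, of colour $x$, for which $xv$ begins with a break, and we prolong $xv$ along this row until it ends with a break. Thus it is enough to count the factors of $\tilde w_n$ which begin and end with a break and contain at most $2\kappa^2+2$ breaks.

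Such a factor is contained in some $\psi(c)$, or has an occurrence across one of the following $O(n)$ places: in $\tilde w_n$, between the images of two consecutive letters of $\tilde u$; in a word $\psi\varphi^m(c)$, $1\leq m\leq n$, between the images of two consecutive letters of $\varphi(c)$. For a given place, there is a bounded number of choices for the first and the last break. \qed

\section{Arbitrary morphisms}\label{sarb}

\subsection{Images of pairs}
Let $\sigma$ be a product of elementary morphisms, and take a pair of $w$ with overlap $v$. We apply $\sigma$ to the two shifts of $\tilde w$, keeping the two occurrences of $\sigma(v)$ aligned, and extend these occurrences as far as they agree. We get a pair of $\sigma(w)$, which we call the {\em image} of the first one.

Conversely, for a pair of $\sigma(w)$, both shifts are cut into images of letters. If they have a common cut in the overlap, then the pair is an image: it comes from the maximal interval of agreement of the two preimages around this cut.

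\begin{lemma}\label{rec} There is a constant $K$, depending only on $\sigma$ and larger than every $|\sigma(c)|$, such that
\begin{enumerate}
\item the delay of $\sigma$ is at most $K$ on both sides, so that the image of a pair with overlap $v$ has overlap $\ell\sigma(v)\ell'$ with $|\ell|,|\ell'|\leq K$;
\item a pair of $\sigma(w)$ without common cut has an overlap $v'pv''$, where $|v'|,|v''|\leq K$ and $p$ has a period at most $K$.
\end{enumerate}\end{lemma}
{\bf Proof}\\
Only (2) needs a proof. At each position of the overlap $v$ we record, for both cuttings, the letter whose image contains this position and the place of the position in this image. Let $N$ be the number of possible records. If $|v|\geq 2N+2$, two positions $i<j$ among the first $N+1$ have the same record, and so have two positions $i'<j'$ among the last $N+1$. Repeating $v[i,j)$ to the left and $v[i',j')$ to the right, we extend $v[i,j')$ to a two-sided word with two different cuttings. This word is periodic, hence has period $j-i\leq N$. \qed\\

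We call $\theta:\mathcal C^*\to\mathcal C^*$ {\em normal} if it is a product of elementary morphisms, fixes its bounded letters, sends each growing letter to a word of length at least $2$, and if the two maps sending a growing letter $c$ to the first, and to the last, growing letter of $\theta(c)$ are idempotent. The following reduction is essentially in \cite{er}.

\begin{lemma}\label{red} Suppose no $\varphi^n(u)$ is empty. The large integers $n$ can be split into finitely many arithmetic progressions, along each of which the words $\varphi^n(u)$ are the $\beta\theta^m(u')$, $m\geq 0$, for a word $u'$, a product $\beta$ of elementary morphisms and a normal $\theta$. If $\varphi$ is primitive and aperiodic, so is $\theta$.\end{lemma}
{\bf Proof}\\
If $\varphi$ is not elementary, we write $\varphi=\beta\alpha$ through an alphabet as small as possible. Then $\beta$ is elementary and $\varphi^{n+1}=\beta(\alpha\beta)^n\alpha$. This identity, together with $(\alpha\beta)^{n+1}=\alpha\varphi^n\beta$, shows that $\alpha\beta$ is primitive and aperiodic if $\varphi$ is. By induction on the size of the alphabet we reach an elementary $\theta$.

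A bounded letter $b$ satisfies $\theta^{i+j}(b)=\theta^i(b)$ for some $i$ and some $j>0$, hence $\theta^j(b)=b$ by injectivity. Thus a suitable power of $\theta$ is normal. \qed

\subsection{Gaps}
Until the end of Section \ref{sarb}, $\theta$ is normal, $K$ is its constant in Lemma \ref{rec}, $u$ is a word containing a growing letter, and $U_n$ is the two-sided periodic word made of copies of $\theta^n(u)$.

A {\em gap} of $U_n$ is what lies between two consecutive growing letters, its {\em neighbours}. If $n\geq 1$ and the neighbours come from two different letters of $U_{n-1}$, these letters are the neighbours of a gap, the {\em parent}. The {\em age} of a gap is the number of its ancestors. The oldest ancestor (the gap itself for age $0$), with its neighbours, is a factor of $uu$ or of some $\theta(c)$. We call this factor the {\em seed}; there are finitely many seeds.

As $\theta$ is normal, the neighbours do not change from age $1$ onwards, and at each step they add the same words $s$ and $s'$ to the gap. So, as in \cite{pan}, a gap of age $j\geq1$ is
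$$s^{j-1}Bs'^{\,j-1},$$
where the words $s$, $B$, $s'$ depend only on the seed. We note two consequences.
\begin{itemize}
\item[(G1)] A factor of $U_n$ with a bounded number of growing letters is $\kappa$-simple for a bounded $\kappa$.
\item[(G2)] For each $R$, the $R$ letters preceding the right neighbour of an old enough gap depend only on the seed.
\end{itemize}
The second one is clear if $ss'$ is nonempty. Otherwise the left neighbour $c$ is the last letter of $\theta(c)$, and these $R$ letters are a suffix of $\theta^j(c)B$ for all large $j$.

We put $L=K(2K+1)$.

\begin{lemma}\label{end} Let $X$, $Y$ be left-infinite tails of some $U_m$ with different last letters, and $\bar X$, $\bar Y$ their suffixes of length $L$. Let $\alpha$ be the longest common suffix of $\theta^k(X)$ and $\theta^k(Y)$. Then
\begin{enumerate}
\item all the growing letters of $\alpha$ lie inside $\theta^k(\bar X)$ and inside $\theta^k(\bar Y)$;
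\item $\alpha$ is shorter than at least one of these two words.
\end{enumerate}
The symmetric statement holds for right-infinite tails.\end{lemma}
{\bf Proof}\\
Starting from $X_0=X$, $Y_0=Y$, we write $\theta(X_t)=X_{t+1}\ell_t$ and $\theta(Y_t)=Y_{t+1}\ell_t$, where $\ell_t$ is the longest common suffix. Then $|\ell_t|\leq K$ and $\alpha=\ell_{k-1}\theta(\ell_{k-2})\cdots\theta^{k-1}(\ell_0)$. Step $t$ is {\em idle} if $\ell_t$ has no growing letter.

If step $t$ is idle, so is step $t+1$. Indeed, $X_{t+1}$ and $Y_{t+1}$ then end in $cB$ and $c'B'$, where $B$, $B'$ are made of bounded letters, and $c$, $c'$ are the last growing letters of their own images. A growing letter in $\ell_{t+1}$ would force $c=c'$ and $B=B'$, while $X_{t+1}$ and $Y_{t+1}$ have different last letters.

Let $\tau\leq\infty$ be the first idle step, and $R_t$ the suffix of $X_t$ which comes from $\bar X$. We claim that $R_t$ is nonempty for $t\leq\tau$. If $|R_t|\geq L$ and $R_t$ has no block of $2K+1$ consecutive bounded letters, it has at least $K$ growing letters, and $|R_{t+1}|\geq L$. If $R_t$ has such a block, then so has $R_{t+1}$, unless $\ell_t$ meets the block; in that case $R_{t+1}$ ends with $K+1$ bounded letters and step $t+1$ is idle. This proves the claim, which holds also for $Y$.

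The growing letters of $\alpha$ come from steps $t<\tau$, whence (1). The claim gives (2) if $k\leq\tau$. It gives (2) also if both $X_\tau$ and $Y_\tau$ end with a bounded letter, as then $\ell_t$ is empty for $t\geq\tau$. Otherwise $R_\tau$, say, ends with a growing letter. This letter has a growing descendant in $X_k$, thus $\alpha$ is shorter than $\theta^k(\bar X)$. \qed

\subsection{Periodic overlaps}
Let $\Omega$ be the set of two-sided words each of whose factors occurs in infinitely many $U_n$. Let $E$ be the set of those $y\in\Omega$ such that $y[0,\infty)$ has a period at most $K$ and contains a growing letter, while $y[-1,\infty)$ has no period at most $K$.

\begin{lemma}\label{fin} The set $E$ is finite. For $y\in E$, a shift $\hat\theta(y)$ of $\theta(y)$ is in $E$, and $\hat\theta$ is a permutation of $E$.\end{lemma}
{\bf Proof}\\
We bound the number of words $y[-R,R)$, $y\in E$, independently of $R\geq 2K$. We take $J$ large with respect to $R$, and an occurrence of $y[-R,R')$, with $R'$ much larger still, in some $U_n=\theta^J(U_{n-J})$. Let $c$ be the first growing letter of $U_{n-J}$ whose image ends at position $-1$ or later, and $c'$ the next growing letter.

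Any $K$ consecutive letters of $y[0,\infty)$ include a growing one. Hence the factor $F$ of $U_{n-J}$ going from $c$ to $c'$ has length at most $K+1$, and the first growing letter $g$ of $\theta^J(F)$ is at a position smaller than $K$. Consider the word made of the $R+K$ letters before $g$, followed by $\theta^J(F)$ from $g$ onwards. It contains $y[-R,R)$, and position $0$ is the beginning of its longest suffix with a period at most $K$. The gap before $g$ has age at least $J$, so by (G2) this word is determined by $F$ and a seed. Thus $E$ is finite.

By compactness, each $y\in E$ is a shift of $\theta(y')$ for some $y'\in\Omega$. Let $\pi\leq K$ be a period of $y[0,\infty)$. Among $\pi+1$ consecutive cuts at positive positions, two are congruent modulo $\pi$. The corresponding tails of $y'$ have the same image, thus are equal, and have a period at most $\pi$. They contain growing letters, and $y'$ is not periodic, so we can shift $y'$ into $E$. The map $y\mapsto y'$ is injective, hence a permutation of $E$, and $\hat\theta$ is its inverse. \qed

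\begin{lemma}\label{per} There are constants $M$ and $\kappa$ with the following property. If a pair of $\theta^m(u)$ has an overlap longer than $M$, and is not the image of a pair of $\theta^{m-1}(u)$, then all its iterated images have $\kappa$-simple overlaps.\end{lemma}
{\bf Proof}\\
We take $M\geq|u|$, so that $m\geq1$. By Lemma \ref{rec} the overlap is $v'pv''$. The word $p$ contains a growing letter: otherwise its middle letter would be the image of a bounded letter in both cuttings, and there would be a common cut.

We call {\em stretch} a maximal factor of some $U_n$ with a period at most $K$, of length at least $M-2K$, and containing a growing letter. Let $R>2K$ be such that distinct elements of $E$ differ on $[-R,R)$. By compactness, we can choose $M>R+3K$ such that, whenever a stretch begins at position $0$, the word $U_n$ agrees on $[-R-K,R+K)$ with an element of $E$, the {\em type} of the stretch.

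Let $S$ be a stretch of type $y$. In $\theta(y)$, the periodic tail extends $\theta(y[0,\infty))$ to the left by at most $K$ letters, because of the bound on the delay. Hence $\theta(S)$ is contained in a stretch of type $\hat\theta(y)$. By induction, $\theta^k(S)$ is contained in a stretch of type $\hat\theta^k(y)$, which begins before $\theta^k(S)$ at a distance depending only on $y$ and $k$.

In the two shifts which form our pair, $p$ is contained in stretches $S$ and $S'$; these are finite, as a word with a period at most $K$ has no long overlap. Suppose that the overlap of the $k$-th image extends at least $R$ letters to the left of the stretch containing $\theta^k(S)$. Then the stretches containing $\theta^k(S)$ and $\theta^k(S')$ begin at the same position and have the same type. As $\hat\theta$ is a permutation, $S$ and $S'$ have the same type, and therefore $\theta^k(S)$ and $\theta^k(S')$ begin at the same position. As $\theta$ erases no letter, so do $S$ and $S'$. But then the two shifts agree on $R$ letters before $S$, which contradicts $|v'|\leq K$.

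The same argument applies on the right. So the overlap of the $k$-th image is made of a word with a period at most $K$ and two words of bounded length. \qed

\subsection{The linear bound}

\begin{theorem}\label{lin} For every morphism $\varphi:\mathcal A^*\to\mathcal A^*$ and every word $u$, there is a constant $C$ such that $r(\varphi^n(u))\leq Cn$ for every order on $\mathcal A$ and every $n\geq1$ for which $\varphi^n(u)$ is nonempty.\end{theorem}
{\bf Proof}\\
By Lemmas \ref{cov} and \ref{red}, it is enough to cover the pairs of $\beta\theta^n(u)$ by $O(n)$ words, where $\theta$ is normal and $u$ contains a growing letter. By Lemma \ref{rec}, the pairs which are not images under $\beta$ have simple overlaps, and Lemma \ref{sim} covers them. If $z$ covers a pair of $\theta^n(u)$, its image is covered by a word $\ell\beta(z)\ell'$ with $\ell$, $\ell'$ of bounded length. So we are left with the pairs of $\theta^n(u)$.

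Let $M$ be given by Lemma \ref{per}. The number of growing letters of $\theta^j(c)$ is nondecreasing in $j$. Thus we can fix $j_0$ such that, if this number is at most $M+2L$ for $j=j_0$, then it is bounded for all $j$, by a constant $M'$. We fix $\kappa$ as large as Lemma \ref{per} requires, and such that by (G1) every factor with at most $M'(M+2L)$ growing letters is $\kappa$-simple. By Lemma \ref{sim} we need only consider a pair whose overlap $v$ is not $\kappa$-simple; in particular $|v|\geq2\kappa$ and $v$ contains a growing letter.

Going back as far as possible and using Lemma \ref{per}, we find that our pair is the $k$-th image of a pair of $\theta^{n-k}(u)$ whose overlap $v_0$ has length at most $M$. We extend the two occurrences of $v_0$ by $L$ letters on each side, into
$$H=\bar Xv_0\bar X',\qquad H'=\bar Yv_0\bar Y'.$$
We call $(k,H,H')$ the {\em data}; they take $O(n)$ values. We have $v=\alpha\theta^k(v_0)\omega$. By Lemma \ref{end}, the pair is covered by $\alpha\theta^k(v_0\bar X')$ or by $\alpha\theta^k(v_0\bar Y')$. Hence $O(n)$ words cover all the pairs for which $\alpha$ belongs to a bounded list depending only on the data.

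If $\alpha$ is shorter than both $\theta^k(\bar X)$ and $\theta^k(\bar Y)$, it is determined by the data. By Lemma \ref{end} and symmetry, there remains the case
$$|\theta^k(\bar X)|\leq|\alpha|<|\theta^k(\bar Y)|.$$
Let $g$ be the first growing letter of $v$, and $\gamma$ the prefix of $v$ before $g$. By Lemma \ref{end}, all the growing letters of $v$ lie inside $\theta^k(H)$ and inside $\theta^k(H')$. So $g$ is the first growing letter of $\theta^k(H)$, and $\alpha$, being a suffix of $\theta^k(\bar Y)$, is determined by the data and $|\gamma|$.

By Lemma \ref{sim}, in one of the two shifts a $\kappa$-break begins just before $v$. If it is the shift of $H'$, this leaves a bounded list for $|\gamma|$: indeed, the part of $\theta^k(H')$ before $g$ is known from the data, and its final block of bounded letters contains boundedly many breaks.

Suppose now it is the shift of $H$, and let $G$ be the gap before $g$ in this shift. For the same reason, $\gamma$ belongs to a bounded list depending only on $G$. The left neighbour of $G$ is outside $\theta^k(H)$, thus the age $j$ of $G$ is at least $k$. If $j\leq k+j_0$, there are boundedly many choices for $G$ once $k$ is known, and we have again a bounded list for $\alpha$.

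Finally, let $j>k+j_0$. Let $F$ be the factor of $U_{n-j}$ which begins with the right neighbour of the oldest ancestor of $G$, and ends with the last letter having a growing descendant in $v$. Each letter of $F$ has a descendant in $H$, so $|F|\leq M+2L$.

If $v$ went beyond the end of $\theta^j(F)$, it would contain all the growing letters of $\theta^j(F)$, and all those of $\theta^{j-k}(F)$ would be in $H$. By the choice of $j_0$, $v$ would then have at most $M'(M+2L)$ growing letters, which we have excluded. Therefore the pair is covered by $\gamma$ followed by $\theta^j(F)$ from $g$ onwards. This word has boundedly many values for each $j\leq n$, which ends the proof. \qed\\

In terms of the length $N$ of $\varphi^n(u)$, we get $r=O(\log N)$ when the growth is exponential, and $r=O(N^{1/d})$ when it is polynomial of degree $d\geq1$.

\section{Primitive morphisms}

\subsection{The order condition}
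In this section $\varphi$ is primitive, $u$ is nonempty, and $w_n=\varphi^n(u)$. If $\varphi$ is not aperiodic, then for a fixed large $\kappa$ all overlaps are $\kappa$-simple and each period of $\tilde w_n$ contains boundedly many $\kappa$-breaks; the proof of Lemma \ref{sim} shows that $r(w_n)$ is bounded.

So we assume that $\varphi$ is aperiodic. Then, by \cite{dhs}, there is a constant $C_0$ such that $L(\varphi)$ contains no $C_0$-th power of a nonempty word, and each of its words of length $m$ occurs in each of its words of length $C_0m$.

\begin{definition} A {\em fork} of a language $\Lambda$ is a couple $(xvy,x'vy')$ of words of $\Lambda$, for letters $x\neq x'$ and $y<y'$; we say then that {\em $x$ precedes $x'$ at $v$}.

The language $\Lambda$ satisfies the {\em eventual order condition} for $\varphi$ if there is an $N$ with the following property. For every word $s$ of length $N$ and all letters $x\neq x'$ such that $xs$ and $x's$ are in $L(\varphi)$, it is not possible that $x$ precedes $x'$ at a word beginning with $s$ and $x'$ precedes $x$ at a word beginning with $s$.
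\end{definition}

The forks of $\Lambda_w$ come from the pairs of $w$, and $x$ is the colour of the smaller row. In the order condition of \cite{fz}, one order on the colours must account for all the forks; here we look only at long words, and the order may depend on their beginning.

\begin{lemma}\label{cha} There is an integer $P$ such that, when $n\to\infty$ in a class $j$ modulo $P$, the languages $\Lambda_{w_n}$ converge, length by length, to a language $\Lambda_j$. For each $j$ there are constants $\rho>1$, $c>0$, $C$, and finitely many sequences of forks $(xv_iy,x'v_iy')_{i\geq0}$, with letters independent of $i$, such that
\begin{enumerate}
\item for each sequence, $|v_i|\leq C\rho^i$, and $v_i$ has a common prefix of length at least $c\rho^i$ with a fixed infinite word $f$, the {\em limit} of the sequence;
\item for $n$ in the class $j$, the length of $w_n$ has order $\rho^{n/P}$, all the terms with $i\leq n/P-C$ are forks of $\Lambda_{w_n}$, and $\Lambda_{w_n}$ has at most $C$ other forks.
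\end{enumerate}\end{lemma}
{\bf Proof}\\
By Lemma \ref{red} we may work with the words $\beta\theta^m(u')$, where $\theta$ is normal, primitive and aperiodic; we define $U_m$ from $u'$. Factors with a bounded period have bounded length in $U_m$ and in $\beta(U_m)$, uniformly for large $m$. By Lemma \ref{rec}, every pair with a long enough overlap is thus the image under $\beta\theta^k$ of a pair of $\theta^{m-k}(u')$ whose overlap has length at most a constant $M$. We define its data $(k,H,H')$ as in the proof of Theorem \ref{lin}, taking $L$ larger than the delays of $\theta$ and $\beta$.

All letters are now growing. Hence the $L$ letters before the overlap, in both shifts, determine the word $\ell$ added on the left by $\theta$, and the $L$ letters before the new overlap; the same is true on the right. These windows are thus eventually periodic in $k$, and the data determine the final fork. Likewise, the set of factors of $U_m$ of length $M+2L$ determines that of $U_{m+1}$, so it is eventually periodic in $m$.

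Let $Q$ be a common period, and let $m$ stay in one class modulo $Q$. When $k$ is large, the factors of $\beta(U_m)$ of a given length are determined by the factors of length $2$ of $U_{m-k}$; this gives the convergence. When $k$ and $m-k$ exceed some constant, the available couples $(H,H')$ depend only on $k$ modulo $Q$. The other values of $k$ give boundedly many forks.

Each couple $(H,H')$ and each class of $k$ give a sequence of overlaps satisfying $v'_{i+1}=\ell\theta^Q(v'_i)\ell'$ with fixed $\ell$ and $\ell'$. The word $v_i$ is $\beta(v'_i)$ surrounded by two fixed words, and the four letters of the fork are fixed. We discard the constant sequences, and may suppose $v'_0$ nonempty. Let $\rho$ be the dominant eigenvalue of $\theta^Q$; then $|v_i|\leq C\rho^i$.

If $\ell$ is nonempty, $v'_i$ begins with $\ell\theta^Q(\ell)\cdots\theta^{(i-1)Q}(\ell)$. If $\ell$ is empty, $v'_i$ begins with $\theta^{iQ}(a)$, where $a$ is the first letter of $v'_0$, and these words are prefixes of one another for $i\geq1$ because $\theta$ is normal. In both cases we get (1), after dropping the first terms. \qed

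\begin{theorem}\label{dic} Let $\varphi$ be primitive and aperiodic, and $P$, $\Lambda_j$ as in Lemma \ref{cha}. If $\Lambda_j$ satisfies the eventual order condition, then $r(w_n)$ is bounded for $n\equiv j \pmod P$. If it does not, then $r(w_n)$ lies between two positive multiples of $n$ for all large $n\equiv j\pmod P$.\end{theorem}
{\bf Proof}\\
By Lemma \ref{cha}, all the terms of the sequences are forks of $\Lambda_j$, and $\Lambda_j$ has only finitely many other forks.

Suppose the condition holds, with the integer $N$. As $w_n$ is a product of $|u|$ words of $L(\varphi)$, at most $N|u|$ rows have a colour $x$ and a prefix $s$ of length $N$ such that $xs\notin L(\varphi)$. We delete them, which changes the number of runs by a bounded amount. It is now enough to bound, for each $s$ and each $x\neq x'$, the number of changes of colour in the list of the rows which begin with $s$ and have colour $x$ or $x'$.

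These changes go alternately from $x$ to $x'$ and from $x'$ to $x$. For one of the two directions, the corresponding forks are not in $\Lambda_j$, so there are at most $C$ of them. A given word is the overlap of at most $\#\mathcal A-1$ couples of consecutive rows of the list. Thus $r(w_n)$ is bounded.

Suppose now the condition fails for every $N$. The sequences are finite in number, so we find letters $x\neq x'$ and two sequences with the same limit $f$, such that $x$ precedes $x'$ in the first one, $x'$ precedes $x$ in the second one, and all the prefixes of $xf$ and $x'f$ are in $L(\varphi)$. Let $I_d$ be the list of the rows of $w_n$ which begin with $f[0,d)$ and have colour $x$ or $x'$, and $a(d)$ its number of changes of colour. We claim that, for a large constant $D$ and $D\leq d\leq|w_n|/D^2$,
\begin{itemize}
\item[(a)] $I_d\setminus I_{Dd}$ contains rows of both colours;
\item[(b)] for each of the two possible orders of the colours, $I_d$ contains a pair in this order which is not contained in $I_{Dd}$.
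\end{itemize}

For (b), we take in each of the two sequences a term with $d\leq c\rho^i$ and $C\rho^i<Dd$. For (a), the word $xf[0,d)$ has a second occurrence in $xf$ at a distance at most $C_0(d+1)$ from the first one. If this occurrence continued as $xf[0,Dd)$, then $L(\varphi)$ would contain a $C_0$-th power. So $L(\varphi)$ has a word of length $Dd+1$ which begins with $xf[0,d)$ and is not a prefix of $xf$, and this word occurs in $w_n$. The same holds for $x'$.

It follows that $a(d)>a(Dd)$. This is clear if $I_{Dd}$ is empty. Otherwise $I_{Dd}$ is an interval of $I_d$, and $a(d)=a(Dd)$ would mean that the rows before it all have the same colour, and so have the rows after it. By (a) these two colours are different. Then all the pairs not contained in $I_{Dd}$ have their colours in the same order, which contradicts (b).

Hence $r(w_n)\geq a(D)\geq\log_D|w_n|-O(1)$. The upper bound is Theorem \ref{lin}. \qed\\

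Note that $\Lambda_j$ contains $L(\varphi)$, and is equal to it when all the factors of length $2$ of $uu$ are in $L(\varphi)$.

\begin{example}\rm If $L(\varphi)$ is the natural coding of a minimal interval exchange without connections, with the letters ordered as the intervals, it satisfies the order condition \cite{fz1}. Thus $r(\varphi^n(u))$ is bounded for every $u$ as in the last remark. \end{example}

\begin{example}\rm Suppose $L(\varphi)$ is an Arnoux-Rauzy language on three letters, which we name so that $a<b<c$. It has arbitrarily long bispecial words $v$ with the extensions $avb$, $bva$, $bvc$. Then $a$ precedes $b$ and $b$ precedes $a$ at $v$; this is an obstruction to clustering used in \cite{fz}. By Theorem \ref{dic}, $r(\varphi^n(u))$ has order $n$ for every $u$. The Tribonacci words were treated in \cite{bal}. \end{example}

\subsection{Explicit criteria}
We use Moss\'e's theorem \cite{mos}: for a primitive aperiodic $\varphi$ and a fixed $k$, whether an image of a letter by $\varphi^k$ begins at a given position, in the words generated by $\varphi$, is determined by a bounded window around this position.

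We remark also that, under the eventual order condition, the extension graph in $L(\varphi)$ of a word $v$ with $|v|\geq N$ is a forest. Indeed, in a cycle, let $vy$ be the vertex with the largest letter $y$, and $xv$, $x'v$ the two adjacent vertices. Each of them is joined to some $vy'$ with $y'<y$, so each of $x$ and $x'$ precedes the other at $v$.

\begin{corollary}\label{unit} Let $\varphi$ be primitive and aperiodic. If the dominant eigenvalue $\lambda$ of its incidence matrix is not an algebraic unit, then $r(\varphi^n(u))$ has order $n$ for every nonempty $u$ and every order on the letters. This applies to all primitive aperiodic morphisms of constant length.\end{corollary}
{\bf Proof}\\
Otherwise some $\Lambda_j$ satisfies the eventual order condition. In an extension graph, the frequency of a vertex is the sum of the frequencies of its edges. If the graph is a forest, by removing the leaves one after the other we write the frequency of each edge as an integer combination of those of the vertices. So the additive group generated by all the frequencies is generated by those of the words of length at most $N+1$.

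By Moss\'e's theorem this group contains the frequency of the beginnings of the images by $\varphi^k$, which is $\lambda^{-k}$. Thus $\mathbb Z[\lambda^{-1}]$ is a finitely generated group, and $\lambda$ is a unit. \qed\\

The {\em Sturmian} morphisms are the morphisms on two letters which extend to automorphisms of the free group \cite{ww}.

\begin{corollary}\label{bin} Let $\varphi$ be primitive and aperiodic on $\{a,b\}$, and $u$ nonempty. Then $r(\varphi^n(u))$ is bounded if $\varphi$ is Sturmian, and has order $n$ otherwise.\end{corollary}
{\bf Proof}\\
By \cite{frsu}, a Sturmian morphism preserves $r$ on the words containing both letters.

Conversely, suppose some $\Lambda_j$ satisfies the eventual order condition. A word of $L(\varphi)$ is {\em strong} if its extension graph has four edges, and {\em weak} if this graph is disconnected. There is no long strong word. Let $p(m)$ be the number of words of length $m$ in $L(\varphi)$. By \cite{cas}, the difference $p(m+1)-p(m)$ is one plus the number of strong words shorter than $m$, minus the number of weak ones; it is positive by aperiodicity.

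As $\varphi(a)$ and $\varphi(b)$ do not commute, there is a word $\ell'$ such that the images of all the infinite words $a\cdots$ begin with $\ell'y$ and those of all the $b\cdots$ begin with $\ell'y'$, for fixed letters $y\neq y'$; there is a symmetric word $\ell$ on the left \cite{ck}. So if $v$ is strong, then $\ell\varphi(v)\ell'$ is strong. Hence either there is no strong word, or the empty word is the only one and $\ell$, $\ell'$ are empty.

In the first case there is no weak word. In the second case, $\varphi^k(a)$ and $\varphi^k(b)$ have different first letters and different last letters, and the four words $\varphi^k(xy)$ are in $L(\varphi)$. Then for each $m\geq 1$ at least two words of length $m$ have two left extensions, so that $p(m+1)-p(m)\geq2$, and again there is no weak word.

Thus all the extension graphs are connected. By \cite{bdd}, in a uniformly recurrent language with this property, the return words of any word generate the free group. By Moss\'e's theorem, the return words of a long word lie in a conjugate of the image of the free group by $\varphi$. So $\varphi$ is onto, hence an automorphism. \qed

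\section{Codings}
The proof of Theorem \ref{lin} applies to the words $\psi\varphi^n(u)$ when $\psi$ is a product of elementary morphisms. It does not apply when $\psi$ identifies letters, since Lemma \ref{rec} then fails.

\begin{question}\label{q} Is $r(\psi\varphi^n(u))=O(n)$ for all morphisms $\psi$ and $\varphi$?\end{question}

\end{document}
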